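\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\IndCoh}{\mathsf{IndCoh}}
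\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Maps}{\mathsf{Maps}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\uHom}{\underline{\mathsf{Hom}}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title{Betti Tate's thesis by restriction to the units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Betti version of Tate's thesis, a theorem of Gammage and Hilburn. The equivalence comes from a single functor, a categorical zeta integral, which is compatible with class field theory by construction. Its identification reduces to a calculation with the exponential map of the complex line.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fL\CC=\CC((t))$ be the loop space of the affine line, with its stratification $\cS$ by valuation. Let $\cY=\cL_B(\CC/\CC^\times)=\Maps(S^1_B,\CC/\CC^\times)$ be the stack which classifies a rank-one local system on the circle together with a flat section. Forgetting the section gives a map $\cY\to\cL_B(B\CC^\times)$, whose target appears in the monoidal equivalence of Betti geometric class field theory,
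\begin{equation}\label{eq:cft}
\Loc(\fL\CC^\times)\simeq\Loc(\ZZ\times\CC^\times)\simeq\IndCoh(B\CC^\times\times\CC^\times)\simeq\IndCoh(\cL_B(B\CC^\times)).
\end{equation}
Here local systems may have infinite rank. Our purpose is to give a simpler proof of the main theorem of \cite{GH}.

\begin{mainthm}[Gammage--Hilburn]\label{thm:main}
There is an equivalence
\[
\Sh^!_\cS(\fL\CC)\simeq\IndCoh(\cL_B(\CC/\CC^\times))
\]
between $\cS$-constructible cosheaves on $\fL\CC$ and ind-coherent sheaves on $\cY$. It is an equivalence of module categories over \eqref{eq:cft}, which acts on the left-hand side by convolution and on the right-hand side by pullback and tensor product.
\end{mainthm}

The de Rham counterpart of this statement is an earlier theorem of Hilburn and Raskin \cite{HR}. In \cite{GH}, Theorem~\ref{thm:main} is combined with \cite{GHMG} and \cite{BZNP} to compute the categorical trace of the 2-category of perverse schobers on $(\CC,0)$. Okitani \cite{Oki} has since identified that trace with the center.

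\subsection{The zeta integral as a functor}
The proof is modeled on the local theory of \cite{Tate}. Let $\phi$ be a test function on a nonarchimedean local field with uniformizer $t$, invariant under the integral units. Its zeta integral is the series $\sum_n\phi(t^n)x^n$, where $x=q^{-s}$. The indicator functions of the integral units and of the integers have zeta integrals $1$ and $1/(1-x)$. The series never evaluates $\phi$ at zero, but it still determines $\phi$, because $\phi$ is constant near zero.

For a sheaf $F$ on $\fL\CC$, we replace values by costalks and form
\[
\Phi(F)=\bigoplus_{n\in\ZZ}F^!_{t^n}.
\]
This is the inner Hom, relative to \eqref{eq:cft}, out of one object $P_0$, the extension by zero of the universal local system on $\CC[[t]]^\times$. Hence $\Phi(P_0)$ is an algebra, and $\Phi$ is a module functor with values in $\Phi(P_0)$-modules. We will see that this algebra is the coordinate ring $\CC[x,y^{\pm}]/(x(y-1))$ of $\cY$, essentially because the preimage under $\exp$ of a disk centered at $0$ is a half-plane. Full faithfulness on compact objects then follows from the fact that they, like test functions, are constant near zero.

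\subsection{Further remarks}
The only earlier proof of Theorem~\ref{thm:main} that we know is the original one \cite[\S2]{GH}. It uses exit-path categories to present the sheaves on each finite-dimensional approximation of $\fL\CC$ by a quiver with relations, and computes both kinds of transition functor in these presentations. It then defines a functor on each approximation and glues these functors together. Essential surjectivity uses a generation theorem for singularity categories. The two actions are compared afterwards, through a theorem relating module structures on abelian and derived categories.

The argument below needs no exit paths, quiver presentations or singularity categories. Since $\Phi$ is defined globally and in terms of the action, there are also no functors to glue and no module structures to compare.

Several ingredients do come from \cite{GH}. These are the presentation of $\cY$ and the choice of generators on both sides: our automorphic generators are the projective representations of their quivers. The costalk of $P_0$ at the origin of $\CC$ is also computed there, in an illustrative example in \S2.3. Our observation is that this one-dimensional example, together with the action, implies the whole theorem. The general strategy of mapping first to quasi-coherent sheaves and then renormalizing is familiar from the theory of affine Hecke categories \cite{Bez,DT}, and inner endomorphism algebras of basic objects are used systematically in \cite{BZSV}. No result of these papers is used in the proof.

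\subsection{Categorical conventions}\label{subsec:conv}
Categories are stable $\CC$-linear $\infty$-categories, their colimits are taken among presentable categories, and $\Hom$ denotes the complex of morphisms. A superscript $c$ denotes compact objects. For the stacks considered here, $\IndCoh=\Ind(\Coh)$ \cite{DG}. Sheaves are taken in the classical topology, with no finiteness or boundedness conditions, and we use the usual six operations \cite{Vol}. We call an internal grading \emph{weight}, and write $M\tw n_m=M_{m-n}$.

We will use two formal facts.
\begin{enumerate}
\item[(F1)] Consider a filtered diagram of compactly generated categories whose transition functors are continuous, fully faithful and preserve compact objects. Its colimit is the ind-completion of the union of the subcategories of compact objects. In particular, each term embeds fully faithfully in the colimit. See \cite[\S5.5.7]{HTT}.
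\item[(F2)] Let $\cB$ be a presentable symmetric monoidal category which has compact unit and is generated by invertible objects. Let $P$ be a compact object of a $\cB$-module category $\cC$, and let $\uHom(P,-)\colon\cC\to\cB$ be the right adjoint of $L\mapsto L*P$. Then $A=\uHom(P,P)$ is an associative algebra in $\cB$, and $\uHom(P,-)$ lifts to a continuous $\cB$-linear functor from $\cC$ to the category $\Mod_A(\cB)$ of right $A$-modules. See \cite[Chapter 1, \S\S3 and 9]{GR}. (The right adjoint of a module functor is lax linear, and the lax structure map is an isomorphism on invertible objects.)
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}

In \S\ref{subsec:def} and \S\ref{subsec:action} we recall the automorphic category and the action on it. In \S\ref{subsec:aut} and \S\ref{subsec:spec} we find generators for the two sides and express, on each side, the property of being constant near zero. The functor $\Phi$ is introduced in \S\ref{subsec:functor}, where the proof is completed.

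\subsection{Cosheaves on the loop space}\label{subsec:def}
For integers $a\le b$, put $X_{a,b}=t^a\CC[[t]]/t^b\CC[[t]]$. Its strata are the origin and the sets
\[
S_n=\CC^\times t^n+X_{n+1,b},\qquad a\le n<b.
\]
Let $\cC_{a,b}$ be the category of sheaves on $X_{a,b}$ which are locally constant on each stratum. By definition \cite[\S\S2.1--2.2]{GH},
\[
\cC:=\Sh^!_\cS(\fL\CC)=\varinjlim_{a\to-\infty,\ b\to\infty}\cC_{a,b}.
\]
The transition functors are $i_*$ for the inclusions $i\colon X_{a+1,b}\to X_{a,b}$, and $p^!$ for the projections $p\colon X_{a,b+1}\to X_{a,b}$. Both are fully faithful, since $i$ is a closed embedding and $p$ is a vector bundle, and we omit them from the notation. Neither changes costalks, so an object $F\in\cC_{a,b}$ has a well-defined costalk $F^!_v$ at each $v\in\fL\CC$.

For a map $g\colon Z\to X_{a,b}$ from a manifold, write $[Z]=g_!\omega_Z$, where $\omega_Z$ is the dualizing sheaf. A map $Z'\to Z$ over $X_{a,b}$ induces a \emph{trace map} $[Z']\to[Z]$, compatibly with composition. Suppose that $Z$ is contractible and $g^!F$ is locally constant. Then $g^!F\simeq\omega_Z\otimes V$ for a complex $V$, so by adjunction each point $z\in Z$ gives an isomorphism
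\begin{equation}\label{eq:costalk}
\Hom([Z],F)\xrightarrow{\ \sim\ }\Hom([z],F)=F^!_{g(z)}.
\end{equation}

\begin{definition}
Let $\widetilde S_n=\CC\times X_{n+1,b}\to S_n$ be the universal cover $(z,v)\mapsto e^zt^n+v$. Set
\[
P_n=[\widetilde S_n]\quad(a\le n<b),\qquad\qquad E_n=[X_{n,b}]\quad(a\le n\le b).
\]
By base change, these objects and the trace maps $P_n\to E_n\to E_m$, for $m\le n$, are independent of $a$ and $b$.
\end{definition}

\subsection{The action by convolution}\label{subsec:action}
The group $\fL\CC^\times$ is the product of the monomials $\{ct^n\}=\ZZ\times\CC^\times$ and the group $1+t\CC[[t]]$. It acts on the diagram of spaces $X_{a,b}$, with $t$ shifting both indices, and convolution is given by $L*F=\act_!(L\boxtimes F)$.

If a contractible Lie group $H$ acts on $X_{a,b}$ preserving the strata, then the natural map $F\to\omega_H*F$ is an isomorphism for $F\in\cC_{a,b}$. Indeed, the stalk of the target at $v$ is the homology of $H$ with coefficients in a local system with fiber $F_v$. This applies to the finite-dimensional quotients of $1+t\CC[[t]]$, so that factor may be ignored, as it is in \eqref{eq:cft}. We therefore work with $\cB=\Loc(\ZZ\times\CC^\times)$.

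Let $U_n\in\cB$ be the universal local system $\exp_!\omega_\CC$ on the $n$th component, and put $\Lambda=\CC[y^\pm]$. The equivalence \eqref{eq:cft} identifies $\cB$ with the derived category of graded $\Lambda$-modules under $\otimes_\Lambda$. It sends $U_n$ to $\Lambda\tw n$, which fixes our sign convention, and it sends the generating deck transformation to $y$.

Taking $H=\CC$ above, acting through $\exp$, shows that $U_0$ acts as the identity, and hence that $U_n$ acts as translation by $t^n$. In particular,
\begin{equation}\label{eq:translate}
U_n*(P_0\to E_0)\simeq(P_n\to E_n).
\end{equation}
Moreover, $P_0$ is the extension by zero of $U_0$ along the equivariant inclusion $\CC^\times\subset\CC=X_{0,1}$. So the endomorphism $y$ of the unit $U_0$ acts on $P_0$ by the deck transformation.

\subsection{The Betti automorphic category}\label{subsec:aut}

\begin{lemma}\label{lem:autgen}
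For $F\in\cC_{a,b}$ and $n\in\ZZ$ we have $\Hom(P_n,F)\simeq F^!_{t^n}$. The objects $P_a,\dots,P_{b-1},E_b$ are compact generators of $\cC_{a,b}$.
\end{lemma}

\begin{proof}
Suppose $a<b$. Write $X_{a,b}=\CC\times X_{a+1,b}$, and let $i$ and $j$ be the inclusions of $X_{a+1,b}$ and of its complement $S_a$. The local system $j^*F$ is pulled back from a local system on $\CC^\times$, say with fiber $V$ and monodromy $m$. So $i^*j_*j^*F$ is the constant sheaf with value $\fib(m-1\colon V\to V)$, and the triangle
\[
i^!F\longrightarrow i^*F\longrightarrow i^*j_*j^*F
\]
shows that $i^!$ carries $\cC_{a,b}$ to $\cC_{a+1,b}$ and commutes with direct sums. Iterating, we see that the $!$-restriction of $F$ to any stratum is locally constant. The first claim now follows from \eqref{eq:costalk}, after changing $a$ and $b$ so that $a\le n<b$.

We prove the second claim by induction on $b-a$, the case of a point being clear. Since $i^!$ commutes with direct sums, $i_*$ preserves compact objects. The complex $\Hom(P_a,F)$ is a shift of the stalk $V$. Hence $P_a$ is compact, and $\Hom(P_a,F)=0$ forces $F\in\cC_{a+1,b}$. This completes the induction.
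\end{proof}

The object $E_b$ remains compact in $\cC_{a,b+1}$. Indeed, it is the dualizing sheaf of the line $X_{b,b+1}$, so it is an extension of the skyscraper $E_{b+1}[2]$ by $[S_b]=\Cone(y-1\colon P_b\to P_b)$. Thus all transition functors preserve compact objects, and (F1) gives
\begin{equation}\label{eq:union}
\cC=\Ind(\cC^c),\qquad \cC^c=\bigcup_{a\le b}\cC_{a,b}^c.
\end{equation}

\begin{lemma}\label{lem:autconst}
For $F\in\cC_{a,b}$, the trace map $P_b\to E_b$ induces an isomorphism $\Hom(E_b,F)\to\Hom(P_b,F)$.
\end{lemma}

\begin{proof}
We compute on $X_{a,b+1}$. The $!$-restriction of $p^!F$ to the line $X_{b,b+1}=p^{-1}(0)$ is constant. So \eqref{eq:costalk} identifies both sides, compatibly, with $F^!_{t^b}$.
\end{proof}

The equation of $\cY$ will come out of the next calculation.

\begin{proposition}\label{prop:exp}
On costalks at $t^n$, the trace map $P_0\to E_0$ induces
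\[
0\to0\quad(n<0),\qquad\quad \Lambda\xrightarrow{\,y\mapsto1\,}\CC\quad(n=0),\qquad\quad \CC\xrightarrow{\ \sim\ }\CC\quad(n>0),
\]
with all terms in cohomological degree $0$.
\end{proposition}

\begin{proof}
For $n<0$, the point $t^n$ is outside both supports. For $n\ge0$ we may compute on $X_{0,1}=\CC$, where the map is $\exp_!\omega_\CC\to\omega_\CC$, and where $t^n$ becomes $1$ if $n=0$ and $0$ if $n>0$. The costalk of a sheaf at $v\in\CC$ is the limit of its compactly supported sections over disks $D$ shrinking to $v$. On compactly supported sections over $D$, our map is the map of singular chains
\[
C_*(\exp^{-1}D)\longrightarrow C_*(D).
\]
If $D$ is a small disk centered at $1$, then $\exp^{-1}D\cong\ZZ\times D$, with $y$ translating $\ZZ$. If $D$ is centered at $0$, then $\exp^{-1}D$ is a half-plane, which is contractible.
\end{proof}

\subsection{The Betti spectral category}\label{subsec:spec}
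A point of $\cY$ is a monodromy $y\in\CC^\times$ together with a vector $x\in\CC$ satisfying $yx=x$, taken up to scaling. Since $x(y-1)$ is not a zero divisor in $\Lambda[x]$, its derived zero locus is classical. Thus
\[
\cY=(\operatorname{Spec}R)/\CC^\times,\qquad R=\Lambda[x]/(x(y-1))=\Lambda\oplus\CC x\oplus\CC x^2\oplus\cdots,
\]
with $x$ of weight $1$. Consequently $\QCoh(\cY)=\Mod_R(\cB)$, and the action of $\cB$ by pullback and tensor product is its tautological action on $\Mod_R(\cB)$. The full subcategory $\Coh(\cY)$ consists of the complexes with finitely generated total cohomology. Put $N=R/(y-1)=\CC[x]$.

\begin{lemma}\label{lem:specgen}
The objects $R\tw n$ and $N\tw n$, for $n\in\ZZ$, generate $\Coh(\cY)$ under shifts and cones.
\end{lemma}

\begin{proof}
Since $xR\cong N\tw1$, they generate all twists of $R/xR=\Lambda$. A finitely generated graded $R$-module $M$ is an extension of the $\Lambda$-module $M/xM$ by the $N$-module $xM$. As $\Lambda$ and $N$ are principal ideal domains, each of these two modules has a two-term resolution by graded free modules of finite rank over the respective ring.
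\end{proof}

\begin{lemma}\label{lem:specconst}
Let $M$ be a graded $R$-module such that $x\colon M_n\to M_{n+1}$ is bijective for all $n\ge b$. Then the quotient map $R\tw b\to N\tw b$ induces an isomorphism $\Hom(N\tw b,M)\to\Hom(R\tw b,M)$.
\end{lemma}

\begin{proof}
In $R$, each of $x$ and $y-1$ generates the annihilator of the other. The resulting free resolution of $N$ computes $\Hom(N\tw b,M)$ as
\[
M_b\xrightarrow{\,y-1\,}M_b\xrightarrow{\ x\ }M_{b+1}\xrightarrow{\,y-1\,}M_{b+1}\xrightarrow{\ x\ }M_{b+2}\longrightarrow\cdots.
\]
The arrows $x$ are bijective, so the arrows $y-1$ vanish. Hence the projection onto the first term is a quasi-isomorphism.
\end{proof}

\subsection{Constructing the equivalence}\label{subsec:functor}

\begin{definition}
Let $A=\uHom(P_0,P_0)$, and let
\[
\Phi=\uHom(P_0,-)\colon\cC\longrightarrow\Mod_A(\cB)
\]
be the $\cB$-linear functor supplied by (F2).
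\end{definition}

By \eqref{eq:translate}, the weight spaces of $\Phi(F)$ are
\begin{equation}\label{eq:weights}
\Phi(F)_n=\Hom(U_n*P_0,F)=\Hom(P_n,F).
\end{equation}
An element $\alpha\colon P_m\to P_0$ of $A$ acts on $\Phi(F)_n$ by precomposition with its translate $P_{m+n}\to P_n$.

\begin{proposition}\label{prop:algebra}
There is an isomorphism $A\simeq R$ of algebras in $\cB$, under which $\Phi$ takes each trace map $P_n\to E_n$ to the quotient map $R\tw n\to N\tw n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:autgen}, the map $A=\Phi(P_0)\to\Phi(E_0)$ is given in each weight by Proposition~\ref{prop:exp}. In particular, both objects lie in cohomological degree $0$. So $A$ is an ordinary graded $\Lambda$-algebra, with $A_0=\Lambda$ and no negative weights, and $\Phi(E_0)$ is an ordinary graded $A$-module.

For $n\ge0$, let $\tau_n\colon P_n\to E_0$ be the trace map. It is a basis of $\Phi(E_0)_n$, since \eqref{eq:costalk} sends it to $1\in\CC=(E_0)^!_{t^n}$. The map $A\to\Phi(E_0)$ is $\alpha\mapsto\tau_0\alpha$, and it is bijective in positive weights. We may therefore define $x\in A_1$ by
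\[
\tau_0x=\tau_1.
\]
Translating this equation by $t^n$ and composing with the trace map $E_n\to E_0$ gives $\tau_nx=\tau_{n+1}$. Hence $\tau_0x^n=\tau_n$, and $x^n$ is a basis of $A_n$ for every $n>0$.

The deck transformation is a map over $X_{0,1}$, so $\tau_0y=\tau_0$. Thus $\tau_0(y-1)x=0$, and injectivity in weight $1$ gives $(y-1)x=0$. We obtain a map of graded $\Lambda$-algebras $R\to A$ which is bijective in every weight. The map $A\to\Phi(E_0)$ is surjective with kernel $(y-1)\Lambda=(y-1)R$, which proves the last claim for $n=0$. The general case follows from \eqref{eq:translate} and $\cB$-linearity.
\end{proof}

From now on we regard $\Phi$ as a $\cB$-linear functor $\cC\to\QCoh(\cY)$.

\begin{theorem}\label{thm:compact}
The functor $\Phi$ restricts to an equivalence $\cC^c\simeq\Coh(\cY)$.
\end{theorem}

\begin{proof}
By \eqref{eq:union} and Lemma~\ref{lem:autgen}, full faithfulness amounts to the statement that
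\[
\Hom(G,F)\longrightarrow\Hom(\Phi G,\Phi F)
\]
is an isomorphism whenever $F,G\in\{P_a,\dots,P_{b-1},E_b\}$ for some $a\le b$. For $G=P_n$, with $n$ arbitrary, the target is $\Hom(R\tw n,\Phi F)=\Phi(F)_n$, and the map is the identification \eqref{eq:weights}. For $G=E_b$, Proposition~\ref{prop:algebra} gives a commutative square
\[
\begin{tikzcd}
\Hom(E_b,F)\arrow[r]\arrow[d]&\Hom(N\tw b,\Phi F)\arrow[d]\\
\Hom(P_b,F)\arrow[r,"\sim"]&\Hom(R\tw b,\Phi F).
\end{tikzcd}
\]
The left arrow is an isomorphism by Lemma~\ref{lem:autconst}. The right arrow is an isomorphism by Lemma~\ref{lem:specconst}, which applies because $\Phi F$ is either $N\tw b$ or $R\tw n$ with $n<b$. So the top arrow is an isomorphism.

The category $\cC^c$ is idempotent complete, and it is the thick subcategory generated by the $P_n$ and $E_n$. Its essential image is therefore the thick subcategory generated by the $R\tw n$ and $N\tw n$. By Lemma~\ref{lem:specgen}, this is $\Coh(\cY)$.
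\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The category $\cB^c$ is generated by the objects $U_n$, so its action preserves $\cC^c$ and $\Coh(\cY)$. The equivalence of Theorem~\ref{thm:compact} is the restriction of a $\cB$-linear functor, and is thus an equivalence of $\cB^c$-module categories. Its ind-completion is an equivalence of $\cB$-module categories $\Sh^!_\cS(\fL\CC)\simeq\IndCoh(\cY)$.
\end{proof}

\begin{remark}
The formula $\Phi(F)_n=F^!_{t^n}$ shows that the standard t-structure on $\Coh(\cY)$ corresponds to the one on $\cC^c$ for which costalks are exact. This recovers the t-exactness noted in \cite[\S1.3]{GH}. On the whole of $\cC$, the functor $\Phi$ is the equivalence of Theorem~\ref{thm:main} followed by the projection $\IndCoh(\cY)\to\QCoh(\cY)$. It kills $\varinjlim_nE_n[2n]$, the delta sheaf at the zero loop, which is why the passage through compact objects is needed.
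\end{remark}

\begin{thebibliography}{GHMG}

\bibitem[Bez]{Bez} R.~Bezrukavnikov, \emph{On two geometric realizations of an affine Hecke algebra}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 1--67.

\bibitem[BZNP]{BZNP} D.~Ben-Zvi, D.~Nadler and A.~Preygel, \emph{A spectral incarnation of affine character sheaves}, Compos. Math. \textbf{153} (2017), 1908--1944.

\bibitem[BZSV]{BZSV} D.~Ben-Zvi, Y.~Sakellaridis and A.~Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. \textbf{23} (2013), 149--294.

\bibitem[DT]{DT} G.~Dhillon and J.~Taylor, \emph{Tame local Betti geometric Langlands}, arXiv:2501.14157.

\bibitem[GH]{GH} B.~Gammage and J.~Hilburn, \emph{Betti Tate's thesis and the trace of perverse schobers}, C. R. Math. \textbf{363} (2025), 169--181. Section numbers refer to arXiv:2210.06548.

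\bibitem[GHMG]{GHMG} B.~Gammage, J.~Hilburn and A.~Mazel-Gee, \emph{Perverse schobers and 3d mirror symmetry}, J. Eur. Math. Soc., doi:10.4171/JEMS/1657; arXiv:2202.06833.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol.~I}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[HR]{HR} J.~Hilburn and S.~Raskin, \emph{Tate's thesis in the de Rham setting}, J. Amer. Math. Soc. \textbf{36} (2023); arXiv:2107.11325.

\bibitem[Lur]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[Oki]{Oki} Y.~Okitani, \emph{The large affine Hecke category is Calabi--Yau}, arXiv:2603.23338.

\bibitem[Tat]{Tate} J.~Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in Algebraic Number Theory (J.~W.~S.~Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, 305--347.

\bibitem[Vol]{Vol} M.~Volpe, \emph{The six operations in topology}, arXiv:2110.10212.

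\end{thebibliography}
\end{document}
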